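\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\renewcommand{\AA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\nex}{\mathop{\mathbf{X}}}
\newcommand{\until}{\mathrel{\mathbf{U}}}
\newcommand{\release}{\mathrel{\mathbf{V}}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\val}{val}

\title{The Exact Length of Shortest Counter-Examples\\ in LTL Model Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  We strengthen the non-emptiness criterion of Hammer, Knapp, and Merz
  for linear weak alternating automata by an optimal bound on the
  length of the witness. If an automaton with $n$ locations accepts a
  trace of a transition system with $m$ states, then it accepts a
  lasso of length at most $m\lfloor\frac{9}{16}2^n\rfloor$, stem and
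  loop together. This value is attained for all $m,n\geq 1$, whereas
  the usual argument gives $O(mn2^n)$. The bound holds for all linear
  weak automata, and for simple ones it also holds with acceptance
  read off the configurations alone. For LTL formulas with $n$
  temporal obligations, the exact worst case is
  $m\lfloor\frac{9}{16}2^n\rfloor+1$. The constant $\frac{9}{16}$ is
  optimal already for Kripke structures and formulas without the
  next-time operator.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

When a finite transition system $\TT$ violates a formula of
linear-time temporal logic (LTL), it does so along a lasso, that is, a
finite stem followed by a loop that is repeated forever. The negated
formula translates into a linear weak alternating automaton (LWAA,
also called very weak), and the lasso can be found in the product of
$\TT$ with the configurations of that automaton. Gastin and
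Oddoux~\cite{gastin} showed that the configurations form a generalized
B\"uchi automaton with one acceptance condition on transitions per
co-final location. Merz and Sezgin~\cite{sezgin} gave a direct
emptiness test. Hammer, Knapp, and Merz~\cite{hammer} proved that for
``simple'' LWAA it suffices to find a reachable cycle along which
every co-final location is inactive at least once.

These criteria do not say how long the lasso has to be. For a system
with $m$ states and an automaton with $n$ locations, the product has
$m2^n$ nodes. The standard argument crosses it once per acceptance
condition and yields a lasso of length $O(mn2^n)$. A factor for the
number of eventualities likewise enters the small-model theorem of
Sistla and Clarke~\cite{sistla} and its later versions, such as
Moszkowski's~\cite[Thm.~45]{moszkowski}. We know of no better general
bound in terms of $m$ and $n$. Such bounds tell a bounded model
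checker~\cite{biere} when it may stop. Research on these completeness
thresholds has mostly expressed them through diameters of the product
or of the system~\cite{bundala,clarke,kroening}. Other work shows how
to compute a shortest counter-example for a given
instance~\cite{kupferman,schuppan}.

In this paper we determine the worst case exactly. Let
\[
  \ell(n)\ =\ \Big\lfloor \frac{9}{16}\,2^n \Big\rfloor,
  \qquad\text{so that}\qquad
  \ell(1),\ell(2),\ldots\ =\ 1,2,4,9,18,36,\ldots
\]
Our main result is a non-emptiness criterion in the style
of~\cite{hammer} whose witness has length at most $m\,\ell(n)$,
however many locations are co-final. The proof combines two counting
arguments. The first shows that an irreducible accepting cycle repeats
few nodes. The second shows that a loop can be closed by the time half
of the product has been visited. We then give, for all $m$ and $n$,
instances whose shortest counter-example has length exactly
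$m\,\ell(n)$. Finally, we explain why the factor $n$ could not have
been saved by a smaller translation to B\"uchi automata.

\section{Automata, transition systems, and LTL}
\label{sec:prelim}

We recall the notions of~\cite{hammer}, with one difference: an
automaton may start from a set of locations. A \emph{valuation} is a
subset of a finite set $\VV$ of atomic propositions, and a \emph{word}
is an $\omega$-sequence of valuations. A set satisfies a propositional
formula if the assignment that makes exactly its elements true does.

\subsection{Linear weak alternating automata}

The transition graph of an LWAA has only trivial cycles, so its
locations can be numbered such that no transition leads upwards. We
build the numbering into the definition.

\begin{definition}
  An \emph{LWAA} is a tuple $\AA=(Q,I,\delta,F)$. Here
  $Q=\{q_1,\ldots,q_n\}$, with $n\geq 1$, is the set of locations,
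  $I\subseteq Q$ is the initial configuration, and $F\subseteq Q$ is
  the set of co-final locations. Writing $Q_j=\{q_1,\ldots,q_j\}$,
  each $\delta(q_j)$ is a propositional formula over $\VV\cup Q_j$ in
  which locations occur only positively.
\end{definition}

A \emph{configuration} is a set $c\subseteq Q$. Its \emph{height}
$h(c)$ is the least $j\geq0$ with $c\subseteq Q_j$, and its
\emph{value} is $\val(c)=\sum_{q_j\in c}2^{j-1}$.

A \emph{run dag} over a word $s_0s_1\ldots$ consists of configurations
$K_i$ and edge sets $e_i\subseteq K_i\times Q$ such that $K_0=I$,
$K_{i+1}=e_i(K_i)$, and
\[
  e_i(q_j)\subseteq Q_j \quad\text{and}\quad
  s_i\cup e_i(q_j)\models\delta(q_j)
  \qquad\text{for all } q_j\in K_i .
\]
The requirement $e_i(q_j)\subseteq Q_j$ only discards useless edges.
The dag is \emph{accepting} if no infinite path meets $F$ infinitely
often. Equivalently, no $q\in F$ has $(q,q)\in e_i$ for almost
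all~$i$. The words with an accepting run dag form the language
$\LL(\AA)$.

\begin{definition}[\cite{hammer}]\label{def:simple}
  An LWAA is \emph{simple} if
  \[
    s\cup X\cup\{q\}\models\delta(q')
    \ \text{ and }\ s\cup Y\models\delta(q)
    \quad\text{imply}\quad s\cup X\cup Y\models\delta(q')
  \]
  whenever $q\in F$, $q'\in Q$, $s\subseteq\VV$, and
  $X,Y\subseteq Q\setminus\{q\}$.
\end{definition}

\subsection{Transition systems and counter-examples}

A \emph{transition system} $\TT$ has finitely many states, one of
which is initial, and transitions $t\step{s}t'$ labelled by
valuations. Its \emph{traces} are the words read along infinite paths
from the initial state; they form the language $\LL(\TT)$. A
\emph{Kripke structure} is a system in which all transitions leaving
a state have the same label. Language emptiness and satisfiability
correspond to the \emph{universal} system, which has a single state
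and a loop for every valuation.

A \emph{lasso of length $L$} is a path
$t_0\step{s_0}\cdots\step{s_{L-1}}t_L$ from the initial state,
together with an index $k<L$ such that $t_k=t_L$. The first $k$
transitions are its stem and the others its loop. Its trace is
$s_0\ldots s_{k-1}(s_k\ldots s_{L-1})^\omega$. We think of $\AA$ as
describing the undesired behaviors, and call the lasso a
\emph{counter-example} if its trace belongs to $\LL(\AA)$.

\subsection{Automata for LTL formulas}
\label{sec:ltl}

We take LTL formulas in negation normal form, with the operators
$\nex$ (next), $\until$ (until), and $\release$ (release). The
\emph{obligations} of $\varphi$ are its distinct subformulas that are
$\until$ formulas, $\release$ formulas, or operands of $\nex$. There
are at most as many obligations as temporal operators in $\varphi$.
Introduce a location $q_\psi$ for each obligation $\psi$, co-final if
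$\psi$ is an $\until$ formula. Let $\delta$ leave literals unchanged,
commute with $\land$ and $\lor$, and satisfy
\begin{align*}
  \delta(\nex\psi) &= q_\psi,\\
  \delta(\psi\until\chi) &=
    \delta(\chi)\lor(\delta(\psi)\land q_{\psi\until\chi}),\\
  \delta(\psi\release\chi) &=
    \delta(\chi)\land(\delta(\psi)\lor q_{\psi\release\chi}).
\end{align*}
Putting $\delta(q_\psi)=\delta(\psi)$ gives an LWAA $\AA_{\varphi,I}$
for each initial configuration $I$. This is the standard
translation~\cite{gastin,muller,vardi}. We use its correctness in the
following form: $\AA_{\varphi,I}$ accepts exactly the models of
$\bigwedge_{q_\psi\in I}\psi$, and a word $s\sigma$ satisfies
$\varphi$ if and only if $s\cup I\models\delta(\varphi)$ and
$\sigma\in\LL(\AA_{\varphi,I})$ hold for some $I$.

\section{Short witnesses of non-emptiness}
\label{sec:upper}

Fix an LWAA $\AA$ with $n$ locations and a transition system $\TT$
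with $m$ states. A \emph{node} is a pair $v=(t,c)$ of a state and a
configuration. It is \emph{initial} if $t$ is the initial state and
$I\subseteq c$. There is a \emph{step} $(t,c)\step{s}(t',c')$ if
\[
  t\step{s}t',\qquad
  s\cup c'\models\delta(q)\ \text{ for all }q\in c,
  \qquad\text{and}\qquad h(c')\leq h(c).
\]
A \emph{walk} is a sequence of consecutive steps. We write
$v_i=(t_i,c_i)$ for its nodes, and step $i$ leads from $v_i$ to
$v_{i+1}$.

A location $q\in F$ \emph{waits} in the step above if $q\in c$ and
$s\cup(c'\setminus\{q\})\not\models\delta(q)$; this is a variant of
the acceptance condition of~\cite{gastin}. It \emph{persists} if
$q\in c\cap c'$, which is the notion behind Theorem~2
of~\cite{hammer}. A waiting location persists. We treat the two
notions together: throughout this section, \emph{pending} may be read
as ``waiting'', or else, if $\AA$ is simple, as ``persisting''. Under
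either reading, a location that is pending in a step is co-final and
belongs to the configurations at both ends.

A non-empty finite walk is \emph{fair} if no location is pending in
all of its steps. It is \emph{closed} if it ends at the node where it
begins. We regard a closed walk as a cyclic sequence of steps, so that
its segments may wrap around. A fair closed walk is \emph{irreducible}
if none of its proper closed segments is fair.

\subsection{Reduced walks}

We first bring an accepting run into a form without obvious
redundancy. Pruning by inclusion of configurations, as in (c) below,
is familiar from antichain algorithms~\cite{doyen}.

\begin{lemma}\label{lem:reduced}
  If $\LL(\TT)\cap\LL(\AA)\neq\emptyset$, then there are a walk
  $v_0\ldots v_N$ from an initial node and an index $M<N$ such that
  \begin{enumerate}
  \item[(a)] $\Gamma=v_M\ldots v_N$ is an irreducible fair closed
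    walk,
  \item[(b)] the configurations on $\Gamma$ are all empty, or they all
    have the same highest location $g$, and $g\notin F$,
  \item[(c)] if $i<M$, $i<j\leq N$, and $t_i=t_j$, then
    $c_i\not\subseteq c_j$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Take a path $t_0\step{s_0}t_1\step{s_1}\cdots$ from the initial
  state and an accepting run dag over its trace, with configurations
  $K_i$ and edges $e_i$. We construct an infinite walk with nodes
  $(t_i,c_i)$ in which no location is pending in almost all steps.
  Heights do not increase along a walk, so they are eventually
  constant. If the final height is positive, let $g$ be the location
  with that index; we also show that $g\notin F$.

  If pending means waiting, let $c_i=K_i$. A location $q$ that waits
  in step $i$ has $(q,q)\in e_i$, so it cannot wait in almost all
  steps. Once the height is constant, $g$ can only be activated by
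  itself. Hence $(g,g)\in e_i$ for almost all $i$, and $g\notin F$.

  If $\AA$ is simple and pending means persisting, let $c_0=I$, and
  let $c_{i+1}$ be the subset of $K_{i+1}$ of least value such that
  $s_i\cup c_{i+1}\models\delta(q')$ for all $q'\in c_i$. It exists
  because $c_i\subseteq K_i$, and minimality gives
  $h(c_{i+1})\leq h(c_i)$. Suppose that some $q\in F$ lies in almost
  all $c_i$. Choose $i$ with $q\in c_i\cap c_{i+1}$ and
  $(q,q)\notin e_i$, and put $X=c_{i+1}\setminus\{q\}$ and $Y=e_i(q)$.
  By Def.~\ref{def:simple}, $s_i\cup X\cup Y\models\delta(q')$ for all
  $q'\in c_i$. All members of $Y$ lie strictly below $q$, so
  $X\cup Y\subseteq K_{i+1}$ has smaller value than $c_{i+1}$, a
  contradiction. Thus each co-final location is absent infinitely
  often, and in particular $g\notin F$.

  In both cases, some node occurs infinitely often after the height
  has become constant. Two sufficiently distant occurrences enclose a
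  fair closed walk. Replace it by a fair proper closed segment as long
  as there is one. The result $\Gamma$ satisfies (a) and (b), and it
  is reached from an initial node by some stem $v_0\ldots v_M$.

  Suppose that $i$ and $j$ violate (c). If $i=0$, then $v_j$ is
  initial. If $i>0$, then step $i-1$ can be redirected to $v_j$,
  because locations occur only positively in $\delta$ and
  $h(c_j)\leq h(c_{i-1})$. We therefore put $v_j$ in the place of
  $v_i$ and continue from there; if $j\geq M$, we now enter $\Gamma$
  at $v_j$. This leaves $\Gamma$ unchanged as a cyclic sequence, and
  the new stem has length $i+\max(M-j,0)<M$. After finitely many
  repetitions, (c) holds.
  \qed
\end{proof}

By (c), the nodes $v_0,\ldots,v_{M-1}$ are distinct and do not lie on
$\Gamma$. The closed walk $\Gamma$ may visit a node many times, in
order to serve different co-final locations. The next lemma shows that
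such repetitions are confined to a small part of the product.

\begin{lemma}\label{lem:petals}
  Let $\Gamma$ be an irreducible fair closed walk that visits some
  node more than once. Then there is a set $Z\subseteq F$ of size
  $\nu\geq 2$ such that
  \begin{enumerate}
  \item $\Gamma$ visits every node at most $\nu$ times,
  \item every configuration on $\Gamma$ lacks at most one member of
    $Z$, and
  \item $\Gamma$ visits a node $(t,c)$ with $Z\not\subseteq c$ at most
    once.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Call a closed segment of $\Gamma$ a \emph{petal} if it repeats no
  node apart from its two ends. Every closed segment contains a petal,
  namely a shortest closed subsegment. Let $P_1,\ldots,P_\nu$ be a
  largest family of petals that occupy pairwise disjoint sets of step
  positions of $\Gamma$. A node that is visited $r$ times cuts
  $\Gamma$ into $r$ closed segments, so $r\leq\nu$. This proves (1)
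  and $\nu\geq2$.

  The steps outside $P_a$ form a proper closed segment, which is not
  fair. Choose a location $z_a$ that is pending in all of them. If
  $z_a=z_b$ for $a\neq b$, this location would be pending in all steps
  of $\Gamma$. Hence $Z=\{z_1,\ldots,z_\nu\}$ has size $\nu$.

  Consider a visit to a node that lacks $z_a$. The steps before and
  after it both belong to $P_a$, so the visit is interior to $P_a$.
  No visit is interior to two of the petals, which gives (2). The
  interior nodes of a petal are distinct, which gives (3).
  \qed
\end{proof}

This already removes the factor $n$ from the standard bound, for
witnesses that end in a cycle of the product as those
of~\cite{hammer} do.

\begin{lemma}\label{lem:cycle}
  Every walk as in Lemma~\ref{lem:reduced} has $N\leq m2^n$. If $q_n$
  occurs on $\Gamma$, then $N\leq m2^{n-1}$.
\end{lemma}
\begin{proof}
  If $\Gamma$ repeats no node, then $v_0,\ldots,v_{N-1}$ are distinct,
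  and $N\leq m2^n$. Otherwise take $Z$ from Lemma~\ref{lem:petals},
  and group the nodes $(t,c)$ into classes according to
  $(t,c\setminus Z)$. Each class has $2^\nu$ nodes, exactly one of
  which contains $Z$; we call it the full node. It suffices to show
  that $v_0,\ldots,v_{N-1}$ make at most $2^\nu$ visits to each class.

  If the full node is not on $\Gamma$, then every node of the class is
  visited at most once, by (c) and Lemma~\ref{lem:petals}(3). If it is
  on $\Gamma$, then (c) excludes the whole class from
  $v_0,\ldots,v_{M-1}$. By Lemma~\ref{lem:petals}, $\Gamma$ visits the
  full node at most $\nu$ times, and at most $\nu$ other nodes of the
  class once each. Since $2\nu\leq2^\nu$, the first bound follows.

  If $q_n$ occurs on $\Gamma$, then it belongs to every $c_i$, and
  $q_n\notin F$ by (b). In particular $q_n\notin Z$, so only half of
  the nodes, respectively half of the classes, can be visited.
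  \qed
\end{proof}

\subsection{The optimal bound}

The shortest lasso of the system can be shorter than the shortest
lasso of the product, as is well known~\cite{kupferman,schuppan}. To
take advantage of this, we close a loop as soon as the current
configuration is \emph{included} in an earlier one. Closing loops by
subsumption is also used for timed automata~\cite{laarman}. Apart from
this change, conditions (1), (2), and ($2'$) below correspond to
Theorems~1 and~2 of~\cite{hammer}; the new assertion is~(3).

\begin{theorem}\label{thm:main}
  Let $\AA$ be an LWAA with $n$ locations and $\TT$ a transition
  system with $m$ states. Then $\LL(\TT)\cap\LL(\AA)\neq\emptyset$ if
  and only if there are a walk
  $(t_0,c_0)\step{s_0}\cdots\step{s_{L-1}}(t_L,c_L)$ from an initial
  node and an index $k<L$ such that
  \begin{enumerate}
  \item[(1)] $t_L=t_k$ and $c_L\subseteq c_k$,
  \item[(2)] no $q\in F$ waits in all of the steps $k,\ldots,L-1$, and
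  \item[(3)] $L\leq m\,\ell(n)$.
  \end{enumerate}
  If $\AA$ is simple, the equivalence also holds with (2) replaced by
  \begin{enumerate}
  \item[($2'$)] every $q\in F$ is absent from one of $c_k,\ldots,c_L$.
  \end{enumerate}
  In both cases, the underlying lasso of $\TT$ is a counter-example.
\end{theorem}
\begin{proof}
  ``If'': Condition ($2'$) implies (2), so assume (1) and (2). Let
  $\pi(0),\pi(1),\ldots$ be the sequence
  $0,\ldots,k-1,(k,\ldots,L-1)^\omega$. We build a run dag over the
  trace of the lasso with $K_i\subseteq c_{\pi(i)}$, starting from
  $K_0=I\subseteq c_0$. For $q_j\in K_i$ and $r=\pi(i)$, let
  $e_i(q_j)=c_{r+1}\cap Q_{j-1}$ if this set satisfies $\delta(q_j)$
  together with $s_r$, and let $e_i(q_j)=c_{r+1}\cap Q_j$ otherwise.
  Then $K_{i+1}\subseteq c_{r+1}\subseteq c_{\pi(i+1)}$ by (1). A
  co-final location takes its self-loop only if it waits in step $r$.
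  By (2), the dag is accepting.

  ``Only if'': Conditions (2) and ($2'$) say that $v_k\ldots v_L$ is
  fair, under the two readings of ``pending''. Take $v_0\ldots v_N$
  and $M$ from Lemma~\ref{lem:reduced}. Let $L$ be the least index for
  which some $k<L$ satisfies (1) and makes $v_k\ldots v_L$ fair. Then
  $L\leq N$, and it remains to prove (3). If $q_n$ occurs on $\Gamma$,
  this follows from Lemma~\ref{lem:cycle}. So assume that it does not.
  As heights do not increase, there is $p\leq M$ such that
  $q_n\in c_i$ holds exactly for $i<p$. We count the distinct nodes
  and the repetitions among $v_0,\ldots,v_{L-1}$ separately.

  \smallskip\noindent\emph{Distinct nodes.}
  Fix a state $t$, and consider the following two families of subsets
  of $Q_{n-1}$:
  \begin{align*}
    \CC^+ &= \{c_i\setminus\{q_n\} : i<L,\ i<p,\ t_i=t\},\\
    \CC^- &= \{c_j : p\leq j<L,\ t_j=t\}.
  \end{align*}
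  The number of distinct nodes with state $t$ is
  $|\CC^+|+|\CC^-|=|\CC^+\cup\CC^-|+|\CC^+\cap\CC^-|$. We show that it
  is at most $2^{n-1}$, by mapping $\CC^+\cap\CC^-$ injectively to the
  subsets of $Q_{n-1}$ outside $\CC^+\cup\CC^-$.

  Let $c\in\CC^+\cap\CC^-$. There are $i<p\leq j<L$ with
  $v_i=(t,c\cup\{q_n\})$ and $v_j=(t,c)$, and $i=i(c)$ is unique
  by~(c). By minimality of $L$, the segment $v_i\ldots v_j$ is not
  fair, so some location is pending in step $i$. Among these, let
  $x(c)$ be one that remains pending for the largest number of
  consecutive steps $i,i+1,\ldots$ of the walk. Then
  \begin{equation}\label{eq:longest}
    i<l<L,\quad t_l=t,\quad c_l\subseteq c_i
    \qquad\Longrightarrow\qquad
    x(c)\in c_i\cap c_{i+1}\cap\cdots\cap c_l .
    \tag{$*$}
  \end{equation}
  Indeed, $v_i\ldots v_l$ is not fair, again by minimality of $L$.
  Some location is therefore pending in all of its steps, and hence so
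  is $x(c)$. Taking $l=j$ shows that $x(c)\in c$, and that
  $x(c)\in c_r$ for $i\leq r\leq p$. We map $c$ to
  $c\setminus\{x(c)\}$.

  Suppose that this set belongs to $\CC^+\cup\CC^-$. Then some $l<L$
  has $t_l=t$ and $c_l\subseteq c_i\setminus\{x(c)\}$. Now $l<i$
  contradicts (c), $l=i$ contradicts $x(c)\in c_i$, and $l>i$
  contradicts~\eqref{eq:longest}.

  To see that the map is injective, suppose that $c\neq c'$ have the
  same image, where $i(c)<i(c')$. Since $i(c')<p$, we have
  $x(c)\in c_{i(c')}$, and so $x(c)\in c'$. But $x(c)$ is not in the
  common image $c'\setminus\{x(c')\}$. Hence $x(c)=x(c')$, and
  $c=c'$, a contradiction. Summing over $t$, we find at most
  $m2^{n-1}$ distinct nodes.

  \smallskip\noindent\emph{Repetitions.}
  By (c), a node can be repeated only within $\Gamma$. If this
  happens, take $Z$ and $\nu$ from Lemma~\ref{lem:petals}. Every
  repeated node contains $Z$. Its configuration is thus non-empty and
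  contains the location $g\notin F$ of (b), but it does not contain
  $q_n$. This fixes the status of $\nu+2$ different locations. Hence
  $n\geq4$, and at most $m2^{n-\nu-2}$ nodes are repeated, each at
  most $\nu-1$ times after its first visit. Since
  $(\nu-1)2^{-\nu}\leq\frac14$ for all integers $\nu\geq2$, there are
  at most $m2^{n-4}$ repetitions.

  \smallskip
  Altogether, $L\leq m2^{n-1}$ for $n\leq3$, and
  $L\leq m(2^{n-1}+2^{n-4})$ for $n\geq4$. In both cases the bound is
  $m\,\ell(n)$.
  \qed
\end{proof}

For an LTL formula, one more transition is needed to select the
initial configuration.

\begin{corollary}\label{cor:ltl}
  Let $\varphi$ have $n\geq1$ obligations, and let $\TT$ have $m$
  states. If some trace of $\TT$ satisfies $\varphi$, then so does the
  trace of a lasso of length at most $m\,\ell(n)+1$. In particular, if
  $\varphi$ is satisfiable, it has a model $uw^\omega$ with
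  $|u|+|w|\leq\ell(n)+1$.
\end{corollary}
\begin{proof}
  Let the trace be $s\sigma$, with first transition $t_0\step{s}t_1$.
  Choose $I$ with $s\cup I\models\delta(\varphi)$ and
  $\sigma\in\LL(\AA_{\varphi,I})$. Apply Thm.~\ref{thm:main} to
  $\AA_{\varphi,I}$ and to $\TT$ with initial state $t_1$, and put the
  transition $t_0\step{s}t_1$ in front of the resulting lasso.
  \qed
\end{proof}

\section{Lower bounds}
\label{sec:lower}

We show that Thm.~\ref{thm:main} and Cor.~\ref{cor:ltl} cannot be
improved for any $m$ and $n$. We then consider simple automata and
Kripke structures, and compare our bound with the size of B\"uchi
automata.

\subsection{A counter with two phases}

A \emph{command} is a triple $a=(B,E,R)$ of sets of locations. It
\emph{blocks} the locations in $B$, \emph{exits} those in $E$, and
\emph{raises} those in $R$. Raising is carried out by the two highest
locations: we let $R_j(a)=R\cap Q_{j-1}$ for $j\geq n-1$, and
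$R_j(a)=\emptyset$ for $j<n-1$. Given a set of commands, we identify
them with distinct valuations, and write $\chi_a$ for the conjunction
of literals whose only model is $a$. The commands define the
transition formulas
\begin{equation}\label{eq:delta}
  \delta(q_j)\ =\ \bigvee_{a=(B,E,R),\ q_j\notin B}
    \Big(\chi_a\land\bigwedge\big(\{q_j\}\setminus E\big)
      \land\bigwedge R_j(a)\Big).
  \tag{$\dagger$}
\end{equation}
For a fixed valuation, each $\delta(q_j)$ is false or a conjunction of
locations. A word that has a run dag therefore has a least one, which
decides acceptance. In this dag, a non-empty configuration $c$ can
only read a command that is \emph{enabled}, meaning that
$c\cap B=\emptyset$. It then moves to
$(c\setminus E)\cup\bigcup_{q_j\in c}R_j(a)$.

We start from the idle command and the decrement commands
\[
  \iota=(\emptyset,\emptyset,\emptyset),\qquad
  b_i=(Q_{i-1},\{q_i\},Q_{i-1})\quad(1\leq i\leq n).
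\]
For $n\leq3$, the automaton $\AA_n$ has these commands and $I=F=Q$.
For $n\geq4$, put $d=n-4$, and write $z_1=q_{d+1}$, $z_2=q_{d+2}$, and
$g=q_{d+3}=q_{n-1}$. We replace $b_{d+1}$ by two variants, one of
which additionally blocks $z_2$, and the other $g$. We also add
\[
  f_1=(Q_d,\{z_1\},Q_{d+2}),\qquad f_2=(Q_d,\{z_2\},Q_{d+2}).
\]
The automaton $\AA_n$ has these $n+3$ commands and $\iota$, with
$I=Q\setminus\{z_1\}$ and $F=Q\setminus\{g\}$. For example, writing
configurations by their binary values, $\AA_4$ has the run
\begin{align*}
  1110&\step{b_2}1101\step{b_1}1100\step{b_3}1011\step{b_1}1010
       \step{b_2}1001\\
  &\step{b_1}1000\step{b_4}0111\step{f_1}0111\step{f_2}0111
       \step{f_1}\cdots
\end{align*}
with a stem of seven steps and a loop of two.

\begin{lemma}\label{lem:counter}
  Let $n\geq4$. Then $\AA_n$ accepts a word without $\iota$. Every
  accepted word consists of commands and, after deletion of all
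  occurrences of $\iota$, has these properties:
  \begin{enumerate}
  \item $b_n$ occurs exactly once, after at least $7\cdot2^d-1$ other
    commands;
  \item after $b_n$, both $f_1$ and $f_2$ occur infinitely often, and
    any two positions that carry one of them are at least $2^d$ apart.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The location $q_n$ is co-final and is exited only by $b_n$, so $b_n$
  must occur. Until then, $q_n$ is active, and a command takes $c$ to
  $(c\setminus E)\cup R$. Consider the counter
  $\val(c\cap Q_{n-1})$, which starts at $7\cdot2^d-1$. An enabled
  $b_i$ with $i<n$ lowers it by one if $q_i\in c$. In all other cases
  the counter does not decrease. Since $b_n$ is enabled exactly when
  the counter is zero, it is preceded by at least $7\cdot2^d-1$
  non-idle commands. Conversely, one can count down to zero by always
  issuing $b_i$ for the lowest active location $q_i$. The counter then
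  stays below $7\cdot2^d$, so $z_1$, $z_2$, and $g$ are never all
  active, and a variant of $b_{d+1}$ is enabled whenever it is needed.

  The first $b_n$ leads to the configuration $Q_{n-1}$. While $z_1$,
  $z_2$, and $g$ are active, only $\iota,b_1,\ldots,b_d,f_1,f_2$ can
  be enabled. Because $g$ is active, each of them again takes $c$ to
  $(c\setminus E)\cup R$, and so keeps these three locations active.
  Hence $b_n$ never recurs. Both $f_1$ and $f_2$ must occur infinitely
  often, since nothing else can now exit the co-final locations $z_1$
  and $z_2$. These two commands require $\val(c\cap Q_d)$ to be zero
  and reset it to $2^d-1$, while $b_1,\ldots,b_d$ lower it by at most
  one. This proves (2). Finally, counting down repeatedly and issuing
  $f_1$ and $f_2$ in turn exits every member of $Q_{d+2}$ infinitely
  often, and gives an accepted word.
  \qed
\end{proof}

\begin{theorem}\label{thm:lower}
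  For all $m,n\geq1$ there are an LWAA with $n$ locations and a
  transition system with $m$ states whose shortest counter-example has
  length exactly $m\,\ell(n)$. For $m=1$, the system can be taken to
  be the universal one.
\end{theorem}
\begin{proof}
  Let $\TT_m$ have the states $1,\ldots,m$, with $1$ initial,
  transitions $i\step{\iota}i+1$ for $i<m$, and a transition
  $m\step{a}1$ for every command $a\neq\iota$ of $\AA_n$. On every
  path, the $r$-th non-idle command is read by the $rm$-th transition.

  Let $n\geq4$. By Lemma~\ref{lem:counter}, $\AA_n$ accepts a trace of
  $\TT_m$. In a counter-example, $b_n$ must belong to the stem, which
  therefore has length at least $7\cdot2^dm$. The loop contains $f_1$
  and $f_2$. Going from $f_1$ to $f_2$ takes at least $2^dm$
  transitions, and so does going back. The total length is at least
  $9\cdot2^dm=m\,\ell(n)$.

  Let $n\leq3$. Always issuing $b_i$ for the lowest active location
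  $q_i$ leads to the empty configuration, so some trace is accepted.
  The counter $\val(c\cap Q_{n-1})$ now starts at $2^{n-1}-1$. As
  before, $b_n$ must occur, and it cannot be read before the
  $2^{n-1}m$-th transition. Every letter in the trace of a lasso of
  length $L$ occurs among its first $L$ letters, so
  $L\geq2^{n-1}m=m\,\ell(n)$.

  For $m=1$, the same estimates apply to every accepted word, since
  idle commands only increase distances. Theorem~\ref{thm:main} gives
  equality in all cases.
  \qed
\end{proof}

\subsection{LTL formulas, simple automata, and Kripke structures}

Every automaton of the form~\eqref{eq:delta} comes from LTL formulas.
By induction on $j$, put
$\gamma_j(a)=\chi_a\land\bigwedge_{q_i\in R_j(a)}\nex\psi_i$ and
\[
  \alpha_j=\!\!\bigvee_{a:\ q_j\notin B\cup E}\!\!\gamma_j(a),\qquad
  \beta_j=\!\!\bigvee_{a:\ q_j\in E\setminus B}\!\!\gamma_j(a),\qquad
  \psi_j=\begin{cases}
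    \alpha_j\until\beta_j & \text{if }q_j\in F,\\
    \beta_j\release(\alpha_j\lor\beta_j) & \text{otherwise.}
  \end{cases}
\]
In both cases, $\delta(\psi_j)$ is equivalent to
$\delta(\beta_j)\lor(\delta(\alpha_j)\land q_{\psi_j})$. This
is~\eqref{eq:delta} if we identify $q_{\psi_j}$ with $q_j$. Only
$\psi_{n-1}$ and $\psi_n$ contain other formulas $\psi_i$, so for
$O(n)$ commands all these formulas have length polynomial in $n$.

\begin{theorem}\label{thm:ltl-lower}
  \begin{enumerate}
  \item For all $m,n\geq1$, the bound $m\,\ell(n)+1$ of
    Cor.~\ref{cor:ltl} is attained.
  \item For $n\geq4$ there is a simple LWAA with $n$ locations and a
    single initial location that is equivalent to a formula without
    $\nex$ having $n$ obligations. For every $m\geq2n+8$, there is a
    Kripke structure with $m$ states whose shortest counter-example
    for this automaton has length at least $(m-2n-5)\,\ell(n)$.
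  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) Take the formulas $\psi_j$ for $\AA_n$ and a valuation $o$ that
  is not a command. The formula
  $\chi_o\land\bigwedge_{q_j\in I}\nex\psi_j$ has the obligations
  $\psi_1,\ldots,\psi_n$, and its models are the words $o\sigma$ with
  $\sigma\in\LL(\AA_n)$. Add a loop labelled $o$ at the initial state
  of $\TT_m$. As $\AA_n$ cannot read $o$ while any location is active,
  the proof of Thm.~\ref{thm:lower} applies with all positions shifted
  by one.

  (2) Split every non-idle command of $\AA_n$ into two halves. A
  decrement command $(B,E,R)$ becomes $(B,\emptyset,\emptyset)$
  followed by $(\emptyset,E,R)$, while $f_1$ and $f_2$ become
  $(B,E,\emptyset)$ followed by $(\emptyset,\emptyset,R)$. In
  succession, the halves have the same effect as the original. Let
  $\AA_n'$ be given by~\eqref{eq:delta} for these halves, $\iota$, and
  a start command $(\emptyset,\emptyset,I\setminus\{q_n\})$. Its
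  initial configuration is $\{q_n\}$, and $F$ is unchanged.

  Every command of $\AA_n'$ satisfies $R\cap(B\cup E)=\emptyset$. To
  verify Def.~\ref{def:simple}, let $s\cup Y\models\delta(q)$ with
  $q\notin Y$. Then $s$ is a command that exits $q$, and so does not
  raise it. For $q'\neq q$, the truth of $\delta(q')$ under $s$ is
  therefore independent of $q$. The case $q'=q$ is immediate. Hence
  $\AA_n'$ is simple.

  Define the formulas $\psi_j$ for $\AA_n'$, but omit the operator
  $\nex$ from $\gamma_j(a)$. We check by induction on $j$ that
  $\delta(\psi_j)$ is still equivalent to~\eqref{eq:delta}. A location
  $q_i\in R_j(a)$ is neither blocked nor exited by $a$. Under $\chi_a$,
  the formula $\delta(\psi_i)$ is thus equivalent to
  $q_i\land\bigwedge R_i(a)$. Since $R_i(a)\subseteq R_j(a)$, the
  formula $\delta(\gamma_j(a))$ is equivalent to
  $\chi_a\land\bigwedge R_j(a)$, as before. So $\psi_n$ defines
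  $\LL(\AA_n')$.

  The initial state of the Kripke structure is labelled by the start
  command. It leads to a path of $m-2n-7$ states labelled $\iota$.
  From the end of this path, $n+3$ branches lead back to its
  beginning. Each consists of two states, labelled by the halves of
  one command. There are $m$ states in all, and each round executes
  one command of $\AA_n$ in $\rho=m-2n-5$ transitions. By
  Lemma~\ref{lem:counter}, counter-examples exist. In each of them,
  the branch of $b_n$ lies in the stem, which has length at least
  $7\cdot2^d\rho$. The branches of $f_1$ and $f_2$ lie on the loop,
  which has length at least $2\cdot2^d\rho$.
  \qed
\end{proof}

Letting $m$ grow, we see that the constant $\frac9{16}$ cannot be
lowered even for the simple automata of~\cite{hammer}.

\subsection{Comparison with B\"uchi automata}

An LWAA has an equivalent non-deterministic B\"uchi automaton with
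$O(n2^n)$ states~\cite{gastin}. Boker, Kupferman, and
Rosenberg~\cite{boker} extend this construction and study the cost of
removing alternation in depth. One might hope to obtain
counter-examples of length $O(m2^n)$ from a translation with $O(2^n)$
states. The following cut-and-paste argument, for which we claim no
priority, shows that there is no such translation.

\begin{proposition}
  For every odd $n\geq3$ there is an LWAA with $n$ locations over
  three propositions for which every equivalent non-deterministic
  B\"uchi automaton has at least $(n-1)2^{n-3}$ states.
\end{proposition}
\begin{proof}
  Let $n=2k+1$ and $\VV=\{a,b,e\}$. Take locations
  $y_1,\ldots,y_k,x_1,\ldots,x_k,g$, with $I=\{g\}$,
  $F=\{x_1,\ldots,x_k\}$, and
  \begin{gather*}
    \delta(y_1)=b,\qquad \delta(y_{i+1})=y_i,\qquad
    \delta(x_i)=x_i\lor(e\land y_i),\\
    \delta(g)=g\land(\lnot a\lor y_k)\land
      \Big(\lnot e\lor\bigvee_{i}(x_i\land y_i)\Big).
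  \end{gather*}
  For $D\subseteq\{1,\ldots,k\}$ and $1\leq i\leq k$, let $w(D,i)$ be
  the block of $3k+1$ valuations in which $b$ holds exactly at the
  positions in $D\cup\{k+1+i\}$, $e$ exactly at $k+1$, and $a$ exactly
  at the positions $2k+1+j$ with $j\in D$. A word
  $w(D_1,i_1)w(D_2,i_2)\ldots$ is accepted if and only if
  $D_1\subseteq D_2\subseteq\cdots$ and every number that occurs among
  $i_1,i_2,\ldots$ occurs infinitely often.

  For each $D$ and each non-empty $C\subseteq\{1,\ldots,k\}$, fix an
  accepting run of the B\"uchi automaton on
  $(\prod_{i\in C}w(D,i))^\omega$. Let $S(C,D)$ be the set of states
  that it takes infinitely often at block boundaries. If $S(C,D)$
  meets $S(C',D')$, we can switch from the first run to the second
  after a full period. This gives $C\subseteq C'$ and $D\subseteq D'$,
  and by symmetry the two pairs are equal.

  The partial runs on single blocks that are used infinitely often
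  form the edges of a strongly connected graph on $S(C,D)$. One of
  them meets an accepting state, and it lies on a cycle of at most
  $|S(C,D)|$ edges. Repeating this cycle after a sufficiently long
  prefix gives an accepted word, so the cycle reads $w(D,i)$ for every
  $i\in C$. Hence the number of states is at least
  $\sum_{C,D}|C|=k2^{2k-1}=(n-1)2^{n-3}$.
  \qed
\end{proof}

\section{Conclusion and further work}
\label{sec:conclusion}

We have shown that the worst-case length of a shortest counter-example
is exactly $m\lfloor\frac9{16}2^n\rfloor$ for LWAA, and one more for
LTL formulas. The number of eventualities, which multiplies the size
of a B\"uchi automaton, does not enter this bound. For simple LWAA,
the criterion of Hammer, Knapp, and Merz holds with the same bound
once loops may be closed by inclusion.

Two restricted cases remain open. Our exact examples start from
several active locations. For a single initial location, we have shown
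that the constant $\frac9{16}$ is optimal as $m$ grows, but we have
not determined the exact value for each $m$. For language emptiness,
it lies between $\ell(n-1)+1$ and $\ell(n)$, the lower bound coming
from $\AA_{n-1}$ preceded by a location that reads $o$. Also, our
examples need about $\log_2 n$ atomic propositions to encode their
commands, and the worst case over a fixed set of propositions may be
smaller.

\end{document}
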